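\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Selfish rewiring in the uniform bounded-degree network formation game is computationally universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform $(n,k)$-\emph{Bounded Degree Network Formation} (BDNF) game, each of $n$ identical nodes chooses $k$ out-going links so as to minimize the sum of its hop distances to the other nodes. Laoutaris, Rajaraman, Sundaram and Teng showed that stable wirings always exist, and asked whether one can always be reached by best responses, or at least by improving moves. We show that the answer is no for every $k\ge2$ and every sufficiently large $n$. Moreover, for each fixed $k\geq 2$ it is PSPACE-complete to decide whether a stable wiring can be reached from a given wiring, and there are wirings from which the only route to stability takes $2^{n^{\Omega(1)}}$ moves. These results hold for every order of play. They follow from an embedding theorem: the uniform game, which has no weights, lengths or prices to program, contains exact copies of a class of games rich enough to simulate any space-bounded Turing machine. The same theorem refutes the conjecture that all but $k$ nodes of a large stable wiring have in-degree one.
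\end{abstract}

\section{Introduction}
\label{sec:intro}
In this paper, we study whether selfish nodes can find their way to a stable network. Our setting is the \emph{Bounded Degree Network Formation} (BDNF) game of Laoutaris, Rajaraman, Sundaram and Teng~\cite{LRST}. In its uniform version there are $n$ nodes, each node may direct $k$ links wherever it likes, and the cost of a node is the sum of its distances to all the others. A wiring is \emph{stable} when it is a pure Nash equilibrium of this game.

The game models neighbor selection in peer-to-peer and overlay networks. No authority in such a network can install an equilibrium, so the nodes have to arrive at one by rewiring. It is shown in~\cite{LRST} that stable wirings exist for all $n$ and $k$, and that best responses quickly make the network strongly connected. It is also shown there that one particular round-robin walk on seven nodes loops. Simulations suggested that such loops can always be avoided by letting the nodes move in a different order. If so, the game would be \emph{weakly acyclic}~\cite{Young}, and moves chosen at random would stabilize the network with probability one. Three of the open problems of~\cite{LRST} ask whether, from every initial wiring,
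\begin{itemize}
\item[Q1] some sequence of best responses reaches a stable wiring;
\item[Q2] some sequence of strictly improving moves reaches a stable wiring;
\item[Q4] some sequence of best responses reaches the particular stable wiring constructed in~\cite{LRST}.
\end{itemize}
The same paper asks how long convergence takes, and reports experiments which hint at exponential time.

The main obstacle to a negative answer is that the uniform game offers nothing to design. With traffic weights, one can build a gadget by making each node care about a few chosen destinations. In the uniform game every node cares about every destination and may link to any of them. A gadget must therefore be encoded in the wiring alone, and each of its links belongs to a node that will move the link if it finds a better use for it.

\subsection{Our Results}
Our main result is an embedding theorem for what we call \emph{conflict games}. These are finite games in which a player pays one unit for each opponent whose action conflicts with its own.
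\begin{itemize}
\item For every $k\ge2$ and all large $n$, each conflict game with at most $n^{1/15}$ actions occurs inside the uniform $(n,k)$-BDNF game. Its profiles correspond to wirings, and the improving moves available in these wirings, to any of the $n$ nodes, are exactly the improving moves of the conflict game. This is proved in Section~\ref{sec:embed}.
\item As a by-product, stable wirings can have $n^{\Omega(1)}$ nodes of in-degree greater than one. This refutes Conjecture~3 of~\cite{LRST}.
\end{itemize}
In Section~\ref{sec:walks} we apply the embedding to the dynamics. All of the following hold for every fixed $k\ge2$, both for best responses and for arbitrary improving moves.
\begin{itemize}
\item For all large $n$ there is a wiring from which no stable wiring can be reached. Thus Q1, Q2 and Q4 all have negative answers.
\item Deciding whether a stable wiring can be reached from a given wiring is PSPACE-complete. Finding a reachable stable wiring is PSPACE-hard even when one is promised to exist.
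\item For all large $n$ there is a wiring from which a stable wiring can be reached, but only after $2^{\Omega(n^{1/15})}$ moves.
\end{itemize}
The condition $k\ge2$ is necessary. For $k=1$ a strongly connected wiring is a directed cycle, which is stable, and best responses reach one in $O(n^2)$ steps~\cite{LRST}.

\subsection{Related Work}
Network creation games were introduced by Fabrikant et al.~\cite{FLMPS}, with undirected links bought at a fixed price. The BDNF game~\cite{LRST} replaces the price by a budget and makes the links directed. It was developed further in~\cite{LPRST} under the name of bounded budget connection games. We borrow the backbone of our construction from the equilibria in these two papers: $k$ out-trees whose leaves link to all $k$ roots, and whose inner nodes cannot rewire without losing a child. Matching pennies was used in~\cite{LRST} to show that \emph{non-uniform} games may have no equilibrium.

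The closest work on dynamics is that of Kawald and Lenzner~\cite{KL}, which concerns undirected models. They give best-response cycles for several games, including the bounded-budget game of~\cite{Ehsani}, and show that the sum version of the asymmetric swap game is not weakly acyclic under best responses. They also exclude convergence by arbitrary improving moves when links are confined to a host graph, or when links require the consent of both endpoints. We know of no earlier superpolynomial lower bound, or hardness result, for the dynamics of the uniform BDNF game.

Simulating space-bounded machines by game dynamics is an established method. Fabrikant and Papadimitriou~\cite{FP} used it for graphical games and BGP, and Mirrokni and Skopalik~\cite{MS} for several other succinct classes, to prove PSPACE-completeness of questions about oscillations and sink equilibria. Exponentially long improvement paths in congestion games appear in~\cite{FPT}. Our Lemma~\ref{lem:machine} follows this method. In those works, however, the reduction designs the game. Here there is only one game for each $n$ and $k$, and the reduction controls nothing but its initial state.

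\section{Preliminaries and Problem Definitions}
A \emph{wiring} on $n$ nodes is a directed graph in which every node links to at most $k$ other nodes. In the uniform $(n,k)$-BDNF game, the cost of node $v$ is $\sum_y d(v,y)$, where $d$ is the directed hop distance. If there is no path from $v$ to $y$ then $d(v,y)=M$. As in~\cite{LRST}, the penalty $M$ is meant to dominate all distances, and we take this to mean $M\ge n^2$.

An \emph{improving move} is a change of any number of links of one node that strictly lowers the cost of that node. A wiring is \emph{stable} if it admits no improving move. An \emph{improving walk} is a sequence of improving moves. It is a \emph{best-response walk} if each mover chooses links that minimize its cost.

\begin{definition}
(Conflict game) A conflict game has players $1,\dots,N$ and is specified by:
\begin{itemize}
\item disjoint nonempty action sets $A_1,\dots,A_N$, whose union $A$ has size $a$;
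\item a directed graph on $A$, in which every arc joins actions of different players and no two arcs are opposite to each other.
\end{itemize}
The cost $\kappa_i(\sigma)$ of player $i$ in a profile $\sigma=(\sigma_1,\dots,\sigma_N)$ is the number of players $j$ for which $(\sigma_i,\sigma_j)$ is an arc.
\end{definition}
Note that $\kappa_i(\sigma)\le a-1$. Throughout, $k\ge2$ is fixed and $n$ is sufficiently large in terms of $k$. All asymptotic estimates depend only on $k$; in particular, they are uniform over conflict games with $a\le n^{1/15}$. We write $x^+=\max(x,0)$ and set
\[
U=\frac{n}{k-1},\qquad
\beta=\begin{cases}2&\text{if }k=2,\\ 1&\text{if }k\ge3.\end{cases}
\]

\section{Conflict Games inside Uniform Games}
\label{sec:embed}
Fix a conflict game with $a\le n^{1/15}$. We first describe a wiring $G(\sigma)$ for each profile $\sigma$. We then estimate what each node is worth as the destination of a link, and use these estimates to find all improving moves.

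The idea is as follows. Almost all nodes lie in $k$ large trees, rooted at \emph{hubs}. Far below the hubs lie smaller trees, rooted at \emph{depots}. A link to a depot is a long shortcut to a small population, and we make it worth slightly less than $U$. This is enough to attract a node with one spare link, but not enough to draw a leaf away from the hubs. Each player is represented by a node called a \emph{switch}. All depots and switches are worth \emph{exactly} the same, so ordinary spare links can be aimed at them in a pattern of our choice and will stay in place. We use these links to give each switch a private path to the depots chosen by the other switches. The private path is one hop shorter than the path through the hubs, and this lowers the value of precisely the conflicting actions.

\subsection{Description of the wirings}
Let $\ell=k\lceil n^{1/4}\rceil$, and let $p$ be the least integer with $p\ge5a$ and $p\equiv1\pmod k$.

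\medskip\noindent\textbf{The roots:} There are $k$ hubs $h_1,\dots,h_k$, there are $N$ switches $s_1,\dots,s_N$, and the set of depots is the disjoint union
\[
W=A\cup Z_1\cup\dots\cup Z_N\cup Y_0\cup Y_1\cup Y_2\cup\{z\}.
\]
Each $Z_i$ and each $Y_j$ has $p$ elements, which we call \emph{fillers}. Let $L=|W|+N=O(a^2)$.

\medskip\noindent\textbf{The lists:} Each depot $w$ has a list $P(w)$ of exactly $p$ depots. For an action $t\in A_i$, the list consists of the out-neighbors of $t$ in the conflict graph, completed with elements of $Z_i$. For $w\in Y_j$ it is $Y_{j+1\bmod 3}$. For all other depots it is $Y_0$. No list contains $z$. Since the conflict graph has no opposite arcs,
\begin{equation}\label{eq:oriented}
w'\in P(w)\quad\Longrightarrow\quad w'\ne w\ \text{ and }\ w\notin P(w').
\end{equation}

\noindent\textbf{The links:} The nodes are partitioned into out-trees $T(\rho)$, one for each root $\rho$. Every node links to its children, and is of one of three kinds. A \emph{full} node has $k$ children. A \emph{leaf} has none, and links to the $k$ hubs. Every other node has $k-1$ children and one \emph{spare link}.

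The switches are of the third kind, and the spare link of $s_i$ goes to the depot $\sigma_i$. Nothing else depends on $\sigma$. The remaining nodes of the third kind are called \emph{pointers}. We say that a tree has a \emph{pointer to $\rho$ with range $e$} if it has a pointer at depth $e-1$ whose spare link goes to $\rho$. The pointers are as follows.
\begin{center}
\begin{tabular}{lll}
tree & pointers & range\\ \hline
$T(h_1)$ & two to each depot, and fewer than $k$ more to $z$ & $\ell$\\
 & two to each switch & $\ell-1$\\ \hline
$T(w)$, $w\in W$ & one to each depot in $P(w)$ & $\ell$\\ \hline
$T(s_i)$ & one to $z$ & $\ell+1-p$\\
 & one to each switch $s_j$ with $j\neq i$ & $\ell+\beta-1$\\
 & one to each filler outside $Z_i$ & $\ell+\beta$
\end{tabular}
\end{center}

\noindent\textbf{The sizes:} Each switch tree has $q$ nodes and each depot tree has $m=\ell q$ nodes. Define
\[
\Gamma_b=\bigl(\ell+b(p+1)\bigr)m .
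\]
All switch trees have the same number $r_0$ of pointers. We choose $q\equiv-r_0\pmod k$ such that
\begin{equation}\label{eq:tune}
U=\Gamma_1+(p-a)m+O(\sqrt n).
\end{equation}
This is possible because $\Gamma_1+(p-a)m=(\ell+2p+1-a)\ell q$, and the coefficient of $q$ is $\Theta(\sqrt n)$. We have $q=\Theta(n^{1/2})$, $m=\Theta(n^{3/4})$, $p=O(n^{1/15})$ and $L=O(n^{2/15})$. Hence
\begin{equation}\label{eq:small}
\ell L=o(\sqrt n),\qquad Lm(p+\log n)=o(n),\qquad \Gamma_b=U+o(n)\quad(0\le b\le3).
\end{equation}
For $j\ge2$, the tree $T(h_j)$ has $n_j=n/k+O(1)$ nodes, where $n_j\equiv1\pmod k$. Let $n_1=n-n_2-\dots-n_k$, which is also $n/k+O(1)$. The tree $T(h_1)$ receives the remaining $n_1-|W|m-Nq=n/k-o(n)$ nodes.

\medskip\noindent\textbf{The shapes:} Let $B(0)$ be a single leaf. For $u>0$, let $B(u)$ be a root with subtrees $B(u_1),\dots,B(u_k)$, where the $u_i$ are as equal as possible and sum to $u-1$. This tree has $ku+1$ nodes and logarithmic height, and a subtree rooted at depth $j$ has at most $\lceil u/k^j\rceil$ full nodes.

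Suppose that we need a tree with $\nu=\Omega(\sqrt n)$ nodes and $r=O(L)$ pointers at given depths between $\ell-p$ and $\ell+1$, where $\nu\equiv1-r\pmod k$. Take the largest $B(u)$ with at most $\nu-rk(\ell+2)$ nodes. Extend $r$ of its leaves into \emph{tails}. A tail is a path down to the required depth, each node of which has $k-1$ leaf children; its last node is the pointer. A tail with $e$ nodes adds $ke-1\le k(\ell+2)$ nodes to the tree. The number of nodes still missing is therefore a nonnegative multiple of $k$, and it is $O(\ell L)$. We supply them by giving $k$ leaf children to each of some other leaves of $B(u)$, of which there are enough by~\eqref{eq:small}. We call the result a \emph{standard tree}. Its root is full and has no leaf child.

Hub trees and depot trees are standard. The congruence holds for depots because $m\equiv0\equiv1-p\pmod k$, and for $h_1$ we enforce it by choosing the number of additional pointers to $z$. A switch has $k-2$ leaf children and one further child. That child has $k-1$ leaf children, and its last child is the root of a standard tree with $q-2k+1\equiv1-r_0$ nodes, which holds all the pointers of the switch tree. In particular, a switch is at distance $\beta+1$ from every hub when its spare link is ignored.

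A node that is not a hub, depot, switch, leaf or tail node is called a \emph{crown node}. A crown node has depth $O(\log n)$ in its tree. If it has depth $j$ in a standard tree of size $\nu$, then its subtree has at most
\begin{equation}\label{eq:subtree}
\nu/k^j+O(\ell L)
\end{equation}
nodes. This completes the description of $G(\sigma)$. Every node has exactly $k$ links. Every node reaches a leaf, and hence all hubs, so $G(\sigma)$ is strongly connected.

\subsection{The value of a link}
Let $D$ be the graph obtained from $G(\sigma)$ by deleting the links of the leaves. These are exactly the links that enter hubs. Let $\delta$ denote distance in $D$, with $\delta(x,y)=\infty$ if there is no path. The sets $V_j$ of nodes reachable from $h_j$ in $D$ partition the nodes, and $|V_j|=n_j$. The \emph{level} of $y\in V_j$ is $\lambda(y)=\delta(h_j,y)$.

Every switch has level $\ell-1$. Every depot has level $\ell$: the spare link of a switch arrives at the same level, and a pointer outside $T(h_1)$ arrives at level at least $2\ell-p$. A tree can be entered only at its root, so the level of any other node is the level of its root plus its depth. Thus all levels are $O(\ell)$ and do not depend on $\sigma$.

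If a path to $y\in V_j$ visits a hub, then the last hub it visits is $h_j$, and the rest of the path has length at least $\lambda(y)$. Consider a node at distance $b+1$ from the hubs. It can reach $y$ through $h_j$ in $b+1+\lambda(y)$ steps, while a link to $x$ offers a route of length $1+\delta(x,y)$. This leads us to define
\[
F_b(x)=\sum_y\bigl(b+\lambda(y)-\delta(x,y)\bigr)^+ .
\]
Clearly $F_b(x)$ is nondecreasing in $b$.

\begin{lemma}\label{lem:values}
Let $b\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] If $w$ is a depot then $F_b(w)=\Gamma_b$ and $F_0(w)=\Gamma_0$. Positive terms occur only in $T(w)$ and in the trees of the depots in $P(w)$.
\item[(b)] If $b\le\beta$, then positive terms of $F_b(s_i)$ occur only in $T(s_i)$, $T(\sigma_i)$ and $T(z)$. These trees contribute $(\ell+b-1)q$, $(\ell+b-1)m$ and $(p+b-1)m$, respectively, with one exception: for $b=2$ the trees of the depots in $P(\sigma_i)$ contribute a further $pm$. In particular, the terms outside $T(z)$ sum to $\Gamma_{b-1}+(\ell+b-1)q$, and
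\[
F_1(s_i)=\Gamma_1,\qquad F_2(s_i)=\Gamma_2+m+q\ \text{ if }k=2.
\]
\item[(c)] If $x$ lies on a tail whose pointer links to $\rho$, then $F_b(x)\le F_{b-1}(\rho)+O(\sqrt n)$.
\item[(d)] If $x$ is a crown node then $F_b(x)\le(b+1)U/4+o(n)$.
\item[(e)] If $x$ is a leaf then $F_b(x)=O(\ell)$. For a hub, $F_b(h_j)=bn_j$.
\item[(f)] Every node $x$ has $F_1(x)\le\Gamma_1$, and every node $x$ other than a hub has $F_3(x)\le U+o(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each node of $T(w)$ contributes $b+\ell$. The $p$ depots of $P(w)$ are at distance $\ell$ from $w$, so each node in their trees contributes $b$. All other roots are at distance at least $2\ell$ in $D$, and their trees contribute nothing. The same computation applies to $b=0$.

(b) Each node of $T(s_i)$ and of $T(\sigma_i)$ contributes $b+\ell-1$. The depot $z$ is at distance $\ell+1-p$ from $s_i$, so each node of $T(z)$ contributes $b+p-1$. The depots of $P(\sigma_i)$ are at distance $\ell+1$, so each node in their trees contributes $b-1$. Every other switch is at distance $\ell+\beta-1$, and every other depot is at distance at least $\ell+\beta$. Their trees contribute nothing, since $b\le\beta$. The displayed values follow from $m=\ell q$.

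(c) The subtree of $x$ has $O(\ell)$ nodes, which contribute $O(\ell^2)=O(\sqrt n)$ in all. Every other node $y$ has $\delta(x,y)\ge1+\delta(\rho,y)$.

(d) Every root is at distance at least $\ell-p-O(\log n)$ from $x$ in $D$. A node outside the subtree of $x$ can contribute only if it lies in a depot or switch tree, and it then contributes $O(p+\log n)$. By~\eqref{eq:small}, these terms sum to $o(n)$. Each node in the subtree of $x$ contributes $b+\lambda(x)$. If $x$ has depth $j\ge1$ in a hub tree, then by~\eqref{eq:subtree} these terms sum to at most
\[
(b+j)\frac{n}{k^{j+1}}+o(n)\le(b+1)\frac n{k^2}+o(n)\le\frac{b+1}4\,U+o(n),
\]
where we used $k^2\ge4(k-1)$. In a depot tree they sum to at most $\ell m/k+o(n)\le U/2+o(n)$. In a switch tree they sum to $O(\ell q)=o(n)$.

(e) A leaf reaches only itself in $D$, and $\delta(h_j,y)=\lambda(y)$ for $y\in V_j$.

(f) If $\rho$ is a depot or a switch, then $F_1(\rho)=\Gamma_1$ has at least $m$ positive terms, so $F_0(\rho)\le\Gamma_1-m$. The first claim now follows from (a)--(e), \eqref{eq:small}, and $1/k<1/(k-1)$. For the second claim, consider first a switch $s_i$. Its own tree contributes $O(m)$ to $F_3(s_i)$, and $T(\sigma_i)$ contributes $(\ell+2)m=U+o(n)$. Every other root is at distance at least $\ell+1-p$, so the remaining trees contribute $o(n)$, as in (d). All other nodes are now covered by (a), (c), (d) and (e).
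\end{proof}

\subsection{Characterization of the improving moves}
Every child in a tree has in-degree one. A node that gives up the link to a child therefore pays at least $M\ge n^2$, which is more than its present cost. Hence full nodes have no improving move, and pointers and switches can improve only by redirecting their spare links.

\begin{lemma}\label{lem:pointer}
No pointer has an improving move in $G(\sigma)$.
\end{lemma}
\begin{proof}
Let $v$ be a pointer, and let $y\in V_j$ be a node other than $v$ and its children. The children of $v$ are leaves, so without its spare link $v$ is at distance two from every hub. Some path of length $\lambda(y)$ from $h_j$ to $y$ avoids $v$, because $T(h_1)$ has two pointers to each depot and each switch. Without its spare link, $v$ is thus at distance exactly $2+\lambda(y)$ from $y$.

Now let the spare link go to $x$. A path from $v$ that uses the link of a leaf needs at least two steps to arrive at its last hub, and so it saves nothing. Every other path through the spare link continues in $D$. The total saving is therefore at most $F_1(x)\le\Gamma_1$.

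It remains to show that the present destination $\rho$ saves all of $F_1(\rho)=\Gamma_1$. If $\rho$ is a depot, the positive terms of $F_1(\rho)$ occur in the trees of $\{\rho\}\cup P(\rho)$. If $\rho=s_i$, they occur in the trees of $s_i$, $\sigma_i$ and $z$. In both cases the corresponding shortest paths stay within the listed trees, so it is enough to check that $v$ lies in none of them. This is clear if $v\in T(h_1)$. If $v$ lies in a depot tree, it follows from~\eqref{eq:oriented}. If $v\in T(s_j)$, it holds because $\rho\ne s_j$ and the only switch tree that can be listed is $T(\rho)$.
\end{proof}

\begin{lemma}\label{lem:leaf}
No leaf has an improving move in $G(\sigma)$.
\end{lemma}
\begin{proof}
Suppose that a leaf $v$ drops its links to $r\ge1$ hubs, and links instead to a set $X$ of at most $r$ non-hub nodes. Let $d'$ denote the new distances. Let $b$ be the largest element of $\{1,2,3\}$ such that $d'(v,h)\ge b+1$ for every dropped hub $h$. Put $b_j=b$ if $h_j$ is dropped, and $b_j=0$ otherwise.

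A shortest path from $v$ to $y\in V_j\setminus\{v\}$ either visits $h_j$, and has length at least $1+b_j+\lambda(y)$, or else consists of a link to some $x\in X$ followed by a path in $D$. Hence
\[
d'(v,y)\ge1+b_j+\lambda(y)-\sum_{x\in X}\bigl(b+\lambda(y)-\delta(x,y)\bigr)^+ .
\]
This also holds if $y$ has become unreachable. The old distance was $1+\lambda(y)$, so the cost of $v$ increases by at least
\[
\Delta=\frac{brn}{k}-\sum_{x\in X}F_b(x)-O(1).
\]
We show that $\Delta>0$, using Lemma~\ref{lem:values}.

\emph{Case 1: $b=1$.} Some dropped hub is at distance two, so $X$ contains a leaf. Every other element of $X$ has $F_1\le\Gamma_1$. Thus $\Delta\ge rn/k-(r-1)\Gamma_1-O(\ell)$. This is positive for $r=1$. For $2\le r\le k$ we have $rn/k\ge(r-1)U$, so~\eqref{eq:tune} gives $\Delta\ge(p-a)m-O(\sqrt n)>0$.

\emph{Case 2: $b=3$, or $b=2$ and $k\ge3$.} Here $b/k>1/(k-1)$, and so $\Delta\ge r(bn/k-U)-o(n)>0$.

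\emph{Case 3: $b=2$ and $k=2$.} Some dropped hub is at distance three, so some $x\in X$ has a leaf child. For $k=2$ no root has a leaf child. So $x$ is a tail node or a crown node, and $F_2(x)\le\Gamma_1+O(\sqrt n)$. Any other element of $X$ has $F_2\le\Gamma_2+m+O(\sqrt n)$. Recall that $U=n$. If $r=1$, then $\Delta\ge(p-a)m-O(\sqrt n)>0$ by~\eqref{eq:tune}. If $r=2$, then
\[
\Delta\ge2n-\Gamma_1-\Gamma_2-m-O(\sqrt n)=(p-2a-2)m-O(\sqrt n)>0,
\]
since $p\ge5a$.
\end{proof}

\begin{lemma}\label{lem:switch}
In $G(\sigma)$, let $S(x)$ be the amount that $s_i$ saves by directing its spare link to $x$, compared with leaving that link unused. Then
\[
S(t)=\Gamma_\beta-m\,\kappa_i(t,\sigma_{-i})\quad\text{for }t\in A_i,
\qquad
S(x)\le\Gamma_\beta-am\quad\text{for }x\notin A_i .
\]
\end{lemma}
\begin{proof}
The distances from $s_i$ to the nodes of $T(s_i)$ can be shortened only by a link into $T(s_i)$ itself. Such a link to a node $x$ saves $O(\ell)$ on each of at most $q$ nodes, that is, $O(m)$ in all. If $x$ is a tail node or a leaf, it saves only $O(\ell^2)=O(\sqrt n)$ on $T(s_i)$. These amounts are absorbed by the error terms below for crown nodes, tail nodes and leaves. From now on we consider nodes $y\notin T(s_i)$.

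Without its spare link, $s_i$ is at distance $\beta+1$ from the hubs. Through the hubs it reaches each depot in $\ell+\beta+1$ steps, and each other switch in $\ell+\beta$ steps. Its own pointers provide shorter routes to $z$, to the fillers outside $Z_i$, and to each switch $s_j$ with $j\ne i$. Through $s_j$, they also provide a route of length $\ell+\beta$ to $\sigma_j$. Any route through a second pointer is too long to help. So the distance from $s_i$ to $y$ is $\beta+1+\lambda(y)-g(y)$, where $g$ is constant on each tree and its value at a root $\rho$ is
\[
g(\rho)=\begin{cases}
p+\beta&\text{if }\rho=z,\\
1&\text{if $\rho$ is a filler outside $Z_i$, or $\rho\in\{s_j,\sigma_j\}$ for some $j\ne i$},\\
0&\text{otherwise.}
\end{cases}
\]
Suppose that $x$ is not a leaf. A path that begins with the link to $x$ and later uses the link of a leaf needs at least $3\ge\beta+1$ steps to arrive at its last hub, and so it saves nothing. The saving outside $T(s_i)$ is therefore at most
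\begin{equation}\label{eq:saving}
\sum_{y\notin T(s_i)}\bigl(\beta+\lambda(y)-g(y)-\delta(x,y)\bigr)^+\ \le\ F_\beta(x).
\end{equation}

\emph{Depots.} If $x=w$ is a depot, then $S(w)$ equals the left side of~\eqref{eq:saving}, because the relevant shortest paths stay inside depot trees. Since $z\notin P(w)$, we have $g\le1\le\beta$ on $P(w)$, and Lemma~\ref{lem:values}(a) gives
\[
S(w)=\Gamma_\beta-m\Bigl(g(w)+\sum_{w'\in P(w)}g(w')\Bigr).
\]
If $w\in A_i$, then $g(w)=0$ and all fillers in $P(w)$ belong to $Z_i$. The sum counts the players $j$ with $\sigma_j\in P(w)$, and so it equals $\kappa_i(w,\sigma_{-i})$. If $w\notin A_i$, then $P(w)$ contains at least $p-a\ge a$ fillers outside $Z_i$, and $S(w)\le\Gamma_\beta-am$.

\emph{Switches and tail nodes.} If $x$ is a switch, or lies on a tail leading to a switch, then $\delta(x,z)\ge\ell+1-p$, so $T(z)$ contributes nothing to~\eqref{eq:saving}. By Lemma~\ref{lem:values}(b) and the proof of~(c), the other terms sum to at most $\Gamma_{\beta-1}+m+O(\sqrt n)$. By (a) and (c), the same bound holds for $F_\beta(x)$ when $x$ lies on a tail leading to a depot. In all these cases
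\[
S(x)\le\Gamma_\beta-pm+O(\sqrt n)<\Gamma_\beta-am .
\]

\emph{Crown nodes.} Here $S(x)\le3U/4+o(n)$, whereas $\Gamma_\beta-am=U+o(n)$.

\emph{Hubs and leaves.} A link to a hub saves at most $\beta n/k+O(1)$. A link to a leaf puts the hubs at distance two, and so saves at most $(\beta-1)n+O(\sqrt n)$. For $k\ge3$ both amounts fall short of $U$ by $\Omega(n)$. For $k=2$, by~\eqref{eq:tune}, both are at most
\[
n+O(\sqrt n)=\Gamma_2-(a+1)m+O(\sqrt n)<\Gamma_2-am .\qedhere
\]
\end{proof}

We can now state the embedding theorem.

\begin{theorem}\label{thm:embed}
For every $k\ge2$ there is an $n_0$ with the following property. Given $n\ge n_0$ and a conflict game with at most $n^{1/15}$ actions, one can associate with each profile $\sigma$ a strongly connected wiring $G(\sigma)$ of the uniform $(n,k)$-BDNF game, such that:
\begin{enumerate}
\item the map $\sigma\mapsto G(\sigma)$ is injective and computable in time polynomial in $n$;
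\item the wirings obtainable from $G(\sigma)$ by one improving move are exactly the wirings $G(\sigma')$ for which $\sigma'$ is obtainable from $\sigma$ by one improving move;
\item such a move lowers the cost of the moving node by $m$ times the improvement of the corresponding player, where $m=\Theta(n^{3/4})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is clear from the construction. By Lemmas~\ref{lem:pointer} and~\ref{lem:leaf} and the remark preceding them, an improving move must redirect the spare link of some switch $s_i$. By Lemma~\ref{lem:switch}, this link currently saves $\Gamma_\beta-m\kappa_i(\sigma)\ge\Gamma_\beta-(a-1)m$. Every destination outside $A_i$ is therefore worse than the current one. Moving the link to $t\in A_i$ produces $G(t,\sigma_{-i})$, and lowers the cost of $s_i$ by exactly $m(\kappa_i(\sigma)-\kappa_i(t,\sigma_{-i}))$.
\end{proof}

Conjecture~3 of~\cite{LRST} asserts that, for large $n$, every stable wiring has at most $k$ nodes whose in-degree differs from one. The construction shows that this is false.

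\begin{corollary}
For every $k\ge2$ and all sufficiently large $n$, there is a stable wiring in which at least $\lfloor n^{1/15}\rfloor$ nodes have in-degree at least two.
\end{corollary}
\begin{proof}
Embed a conflict game with $\lfloor n^{1/15}\rfloor$ actions and no arcs. Every $G(\sigma)$ is stable, and every depot receives links from at least two pointers.
\end{proof}

\section{Analysis of improving walks}
\label{sec:walks}
We now choose the conflict game. In each of our applications, every wiring that arises admits at most one improving move. That move is necessarily a best response. Thus improving walks and best-response walks coincide, and no rule for scheduling nodes or breaking ties can change the outcome.

\subsection{Non-convergence}
\begin{theorem}\label{thm:trap}
For every $k\ge2$ and all sufficiently large $n$, the uniform $(n,k)$-BDNF game has four strongly connected wirings $G_0,\dots,G_3$ such that $G_j$ admits exactly one improving move, and this move leads to $G_{j+1\bmod4}$. In particular, no improving walk from $G_0$ reaches a stable wiring.
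\end{theorem}
\begin{proof}
Take $A_1=\{H,T\}$ and $A_2=\{H',T'\}$, with the arcs $H\to T'\to T\to H'\to H$. This is matching pennies: player~1 pays when the letters differ, and player~2 pays when they agree. Each of the four profiles has exactly one improving move, and these moves form a cycle of length four. Now apply Theorem~\ref{thm:embed}.
\end{proof}

This answers Q1, Q2 and Q4. Each move on the cycle gains $\Theta(n^{3/4})$, so the oscillation persists even if nodes ignore gains of smaller order. The cycle can also be entered from the empty wiring in a single round of improving moves, in any order. Each node simply adopts its links in $G_0$, which is better than having no links at all.

\subsection{Complexity of convergence}
Consider a deterministic Turing machine with state set $Q$ and alphabet $\Sigma$, whose head is confined to a tape of $K$ cells.

\begin{lemma}\label{lem:machine}
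Given such a machine and an initial configuration, one can construct in polynomial time a conflict game with at most $7|Q||\Sigma|K$ actions, and a profile $\sigma^0$, with the following properties. Every profile reachable from $\sigma^0$ admits at most one improving move. The resulting walk is finite if and only if the machine halts. In that case it has at least as many moves as the machine makes steps, and its last profile shows the halting state.
\end{lemma}
\begin{proof}
For each state $u$, cell $i$ and symbol $c$ we introduce an instruction $\mathrm{test}(u,i,c)$. It \emph{holds} when cell $i$ contains $c$. If $u$ is a halting state, this instruction has no successor. Otherwise, suppose that the machine, on reading $c$ at cell $i$ in state $u$, writes $c'$, moves to cell $i'$ and enters state $u'$. The test then has a single successor, the instruction $\mathrm{write}(u,i,c)$, which \emph{holds} when cell $i$ contains $c'$. The successors of this write instruction are the instructions $\mathrm{test}(u',i',e)$ for all $e\in\Sigma$.

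There is one player for each cell, whose action is the symbol contained in that cell. There are three further players, \textsc{Next}, \textsc{Done} and \textsc{Last}, each with its own copy of the set of instructions as its action set. The costs are as follows.
\begin{itemize}
\item A cell pays 1 if \textsc{Next} plays a write instruction for that cell which does not hold.
\item \textsc{Next} pays 1 if its instruction is not a successor of that of \textsc{Last}. It pays another 1 if its instruction is a test that does not hold.
\item \textsc{Done} pays 1 if its instruction differs from that of \textsc{Next}. It pays another 1 if its instruction is a write that does not hold.
\item \textsc{Last} pays 1 if its instruction differs from that of \textsc{Done}.
\end{itemize}
For a given action of the payer, each unit of cost is determined by the action of one other player, and different units involve different players. So the costs are given by arcs. The only players that depend on each other in both directions are \textsc{Next} and a cell. Arcs from a cell enter write instructions of \textsc{Next}, while arcs from \textsc{Next} to a cell leave test instructions. Hence there are no opposite arcs, and we have a conflict game of the stated size.

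Call a profile \emph{clean at $\tau$} if all three instruction players play $\tau$ and $\tau$ holds. In such a profile \textsc{Next} has cost 1, since $\tau$ is not its own successor, and all other players have cost 0. If $\tau$ has no successor, then \textsc{Next} has no action of cost 0 and the profile is an equilibrium. Otherwise the following moves occur, and each is the only improving move available at its time.
\begin{enumerate}
\item \textsc{Next} moves to its only action $\tau'$ of cost 0. This is the write that follows $\tau$, or the one test following $\tau$ that holds. The cost of \textsc{Next} remains 0 until \textsc{Last} moves. \textsc{Done} now has cost exactly 1.
\item If $\tau'$ is a write that does not hold, then every action of \textsc{Done} costs at least 1. The only improving move is for the cell concerned to adopt the required symbol. Since $\tau$ is a test in this case, the cost of \textsc{Done} remains 1.
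\item Now $\tau'$ holds, and \textsc{Done} is the only player with positive cost. It moves to its only action of cost 0, which is $\tau'$.
\item \textsc{Last} now has cost 1, all other players have cost 0, and \textsc{Last} moves to $\tau'$.
\end{enumerate}
The profile is now clean at $\tau'$. Starting from a test, two such phases carry out one step of the machine and end at the test that describes its new state, head position and scanned symbol. We let $\sigma^0$ be the clean profile that describes the initial configuration in this way.
\end{proof}

\begin{theorem}\label{thm:pspace}
Fix $k\ge2$. Given a wiring of a uniform $(n,k)$-BDNF game, it is PSPACE-complete to decide whether some improving walk from it reaches a stable wiring, and also to decide whether every improving walk from it is finite. It is PSPACE-hard to compute a reachable stable wiring, even under the promise that there is exactly one. The same statements hold for best-response walks.
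\end{theorem}
\begin{proof}
A nondeterministic algorithm can follow a walk of either kind while storing only the current wiring and a counter. In polynomial space it can thus find a walk to a stable wiring, or a walk longer than the total number of wirings; the latter exists exactly when some walk is infinite. Both decision problems are therefore in PSPACE, by Savitch's theorem~\cite{Savitch} that nondeterministic and deterministic polynomial space coincide.

For hardness, fix a polynomial-space machine that decides a PSPACE-complete language, and modify it to loop forever instead of rejecting. Given an input, apply Lemma~\ref{lem:machine}, and then Theorem~\ref{thm:embed} with $n=\max(n_0,a^{15})$. There is a unique maximal improving walk from $G(\sigma^0)$, and it is a best-response walk. It ends at a stable wiring if the input is accepted, and is infinite otherwise. If we use the unmodified machine, then the walk always ends, and the spare link of the switch for \textsc{Next} in the final wiring shows whether the input is accepted.
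\end{proof}

\begin{theorem}\label{thm:slow}
For every $k\ge2$ and all sufficiently large $n$, the uniform $(n,k)$-BDNF game has a wiring from which a best-response walk reaches a stable wiring, but every improving walk that does so has length $2^{\Omega(n^{1/15})}$.
\end{theorem}
\begin{proof}
Take a fixed machine that increments a binary counter between two end markers and halts when the counter overflows. Started from zero on a tape of $K$ cells, it makes at least $2^{K-2}$ steps. Apply Lemma~\ref{lem:machine} with $K=\lfloor n^{1/15}/(7|Q||\Sigma|)\rfloor$, and then Theorem~\ref{thm:embed}.
\end{proof}

\section{Open Problems}
We have shown that in the uniform BDNF game with any budget $k\ge2$, stability may be out of reach or exponentially far away, and that deciding whether it is within reach is PSPACE-complete. Strong connectivity, by contrast, is always attained in $O(n^2)$ round-robin best-response steps~\cite{LRST}. We close with some questions that our methods leave open.

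\subsection*{Natural Initial Wirings}
Our initial wirings are carefully designed. They can be reached from the empty wiring by improving moves, but we do not know whether they can be reached by best responses. In particular, question Q3 of~\cite{LRST} is still open.
\begin{itemize}
\item[P1] Does some round-robin best-response walk from the empty wiring always end at a stable wiring? Is a stable wiring reachable, with high probability, from a random wiring?
\end{itemize}
We have not tried to optimize the exponent in Theorem~\ref{thm:slow}. A shortest walk to stability has length at most $2^{O(n\log n)}$, since this bounds the number of wirings.
\begin{itemize}
\item[P2] Can a shortest improving walk to a stable wiring have length $2^{n^{1-o(1)}}$?
\end{itemize}

\subsection*{Approximate Stability and Fairness}
A move in our construction gains $\Theta(n^{3/4})$, which is a vanishing fraction of the cost of the mover.
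\begin{itemize}
\item[P3] Fix $\epsilon>0$. From every wiring, is there an improving walk of polynomial length to a wiring in which no node can lower its cost by a factor of $1+\epsilon$?
\end{itemize}
Finally, the nodes in our stable wirings do not all have the same cost. Conjecture~1 of~\cite{LRST}, that for fixed $k\geq 2$ no sufficiently large stable wiring is completely fair, remains open.

\end{document}
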